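# A two-multiplier proof of the maximal estimate for the Kramers–Fokker–Planck operator with electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the maximal estimate of Helffer and Karaki. One elementary inequality is used twice, once in the variables $(x,v)$ and once in their Fourier duals. The proof needs no partition of unity, no freezing of coefficients and no prior hypoelliptic estimate. It works in every dimension and for magnetic fields that are only bounded and measurable.

## 1. Introduction

Let $d\ge1$. Let $E:\mathbb R^d\to\mathbb R^d$ be locally Lipschitz, and let $M(x)$ be a real antisymmetric $d\times d$ matrix, measurable and locally bounded in $x$. On $\mathbb R^d_x\times\mathbb R^d_v$ put

$$
X=v\cdot\nabla_x-\big(E(x)+M(x)v\big)\cdot\nabla_v,\qquad P=X-\Delta_v+\tfrac14|v|^2 .
$$

For $d=2,3$, $E=\nabla V$ and $Mv=v\wedge B_e$, the operator $K=P-d/2$ is the Kramers–Fokker–Planck operator with potential $V$ and magnetic field $B_e$.

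We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^{2d})$. We put $D=-i\nabla$ and $\langle E\rangle=(1+|E|^2)^{1/2}$, and $\nabla E$ is the Jacobian matrix. The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

**Theorem 1.** *Suppose that $|M|\le C_0$ and $|\nabla E|\le C_0\langle E\rangle^{2/3}$ almost everywhere. Then there is $C=C(d,C_0)$ such that, for all $u\in C_c^\infty(\mathbb R^{2d})$,*

$$
\|\langle E\rangle^{2/3}u\|+\||D_x|^{2/3}u\|+\|Xu\|+\sum_{|\alpha|+|\beta|\le2}\|v^\alpha\partial_v^\beta u\|\le C\big(\|Pu\|+\|u\|\big). \tag{1}
$$

This contains the main theorem of Helffer and Karaki [HK, Theorem 1.2]. That theorem is (1) without the term $\||D_x|^{2/3}u\|$, for $d=2,3$, under the hypotheses

$$
B_e\in C^1\cap L^\infty,\qquad |\nabla B_e|\lesssim\langle\nabla V\rangle^{\gamma_0},\qquad |\nabla^2V|\lesssim\langle\nabla V\rangle^{1-\rho_0},\qquad \gamma_0<\tfrac13<\rho_0 .
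$$

Replacing $P$ by $K$ in (1) only changes the constant.

### Earlier proofs

The proof in [HK] follows Helffer–Nier [HN], where $B_e=0$, and Karaki [K], where $V=0$ on the torus. It freezes the coefficients, makes a metaplectic conjugation, and applies the Helffer–Nourrigat theorem on a nilpotent Lie algebra. It then patches the local estimates with a partition of unity.

The simplest earlier proof that I know is due to Li and Zeng [LZ], building on Li [L]. They obtain (1) for $d=2,3$ when

$$
|\nabla^2V|\lesssim\langle\nabla V\rangle^{2/3},\qquad |\nabla B_e|\lesssim\langle\nabla V\rangle^{1/3},\qquad |B_e|\lesssim\langle\nabla V\rangle^{\delta},\quad\delta<\tfrac23 .
$$

They first prove the weighted bound by a multiplier method. To gain regularity in $x$, they use a partition of unity for a slowly varying metric, a patching lemma for fractional derivatives from [L], and a uniform hypoelliptic estimate for the frozen operators. For the last of these they refer to the technique of [HN]. A further commutator argument gives the second derivatives in $v$.

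### What is new

Section 2 is a complete proof of Theorem 1. It tests the equation against two explicit positive multipliers of the same form, $1+|q|^2+|q+b|^2$.

The first multiplier is a function of $(x,v)$. It controls the whole magnetic term, so no derivative of $M$ is needed. The second is a Fourier multiplier. Its commutator with the electric term is an absolutely convergent integral, bounded by the first estimate. This replaces both the localization and the analysis of the frozen operators. The only tools are integration by parts, Plancherel's theorem, and the Cauchy–Schwarz and Minkowski inequalities.

Section 3 is not needed for Theorem 1. It recovers the unbounded fields of [LZ] and the description of the domain in [HK], and it proves the following extension.

**Theorem 2.** *Estimate (1) holds, with $C=C(d,C_0,s)$, if $|M|\le C_0$ and $|\nabla E|\le C_0\langle E\rangle^{s}$ for some $s<4/3$.*

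For $2/3<s<4/3$, the papers [L] and [LZ] obtain the weight $\langle E\rangle^{2/3}$ but strictly fewer than $2/3$ derivatives in $x$. To my knowledge Theorem 2 is new in this range, even for $M=0$.

### Sources of the ideas

The cross term $\langle E\rangle^{-2/3}E\cdot v$ in our first multiplier is Li's multiplier [L]. Fourier and multiplier arguments for the force-free operator are classical; see Bouchut [B] and Hérau–Pravda-Starov [HP]. Villani [V2] adapts Bouchut's method to manifolds using commutators with fractional derivatives. Placing a cross term inside a positive quadratic form is a standard device of hypocoercivity [V1]. Estimating a commutator by writing a fractional derivative in terms of finite differences is also standard, and appears in [L].

## 2. Proof of Theorem 1

Throughout, $u\in C_c^\infty(\mathbb R^{2d})$. The hypotheses of Theorem 1 are used only in §2.4. The constants in §2.2 and §2.3 depend only on $d$.

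### 2.1. An elementary inequality

**Lemma.** *Let $p,q,b\in\mathbb R^d$ satisfy*

$$
|b|\le A|p|^{1/3},\qquad\text{and}\qquad p\cdot b\ge4|p|^{4/3}\ \text{ if }|p|\ge1. \tag{2}
$$

*Put $m=1+|q|^2+|q+b|^2$. Then, with positive constants depending only on $A$,*

$$
m\asymp1+|q|^2+|p|^{2/3},\qquad \tfrac14m|q|^2+p\cdot(2q+b)\ge c\,m^2-C. \tag{3}
$$

*Proof.* We have $1+|q|^2\le m\le1+3|q|^2+2|b|^2$ and $m\ge\frac12|b|^2$. Call $S$ the left side of the second inequality in (3).

If $|p|<1$, then $m\asymp1+|q|^2$ and $S\ge\frac14|q|^4-2|q|-A$. Both claims follow.

If $|p|\ge1$, then $|b|\ge4|p|^{1/3}$, so $m\ge8|p|^{2/3}$. This gives the first claim, and also

$$
2|p||q|\le|p|^{4/3}+|p|^{2/3}|q|^2\le|p|^{4/3}+\tfrac18m|q|^2 .
$$

Hence $S\ge\frac18|q|^4+3|p|^{4/3}\ge c\,m^2$. ∎

### 2.2. The multiplier in $(x,v)$

Put

$$
w=\langle E\rangle^{1/3},\qquad b=6w^{-2}E,\qquad m(x,v)=1+|v|^2+|v+b(x)|^2 .
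$$

Then (2) holds with $p=E$ and $A=6$, because $6\cdot2^{-1/3}>4$. In particular $m\asymp w^2+|v|^2$. By the chain rule,

$$
|\nabla w|+|\nabla b|\lesssim w^{-2}|\nabla E| . \tag{4}
$$

The vector field $X$ is divergence free and $\Delta_vm=4d$. Integration by parts therefore gives

$$
\operatorname{Re}(Pu,mu)=\|m^{1/2}\nabla_vu\|^2+\int\Big(\tfrac14m|v|^2-\tfrac12Xm-2d\Big)|u|^2\,dx\,dv .
$$

Since $Mv\cdot v=0$,

$$
-\tfrac12Xm=E\cdot(2v+b)+(v+b)\cdot(M-\nabla b)v .
$$

The last term is at most $(|M|+|\nabla b|)\,m$ in absolute value. Apply the Lemma with $(p,q)=(E,v)$, and use $m\ge1$ and Cauchy–Schwarz:

$$
\|m^{1/2}\nabla_vu\|^2+\|mu\|^2\lesssim\Big(\|Pu\|+\big\|(1+|M|+|\nabla b|)u\big\|\Big)\|mu\| .
$$

Consequently

$$
\boxed{\ \|mu\|+\|m^{1/2}\nabla_vu\|\lesssim\|Pu\|+\big\|(1+|M|+w^{-2}|\nabla E|)\,u\big\| .\ } \tag{5}
$$

### 2.3. The multiplier in the Fourier variables

Let $(\xi,\eta)$ be dual to $(x,v)$. We now take $(p,q)=(\xi,\eta)$. For $b$ we use the symbol $g(\xi)$ of a derivative of order $1/3$ with compactly supported kernel.

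For $1\le j\le d$ and a constant $\kappa>0$, define

$$
G_ju(x,v)=\frac{\kappa}{2i}\int_0^1\big(u(x+he_j,v)-u(x-he_j,v)\big)\frac{dh}{h^{4/3}} .
$$

The integral converges absolutely for compactly supported Lipschitz functions, and $G_j$ preserves $C_c^\infty$. It is the Fourier multiplier with real symbol

$$
g_j(\xi)=\kappa\int_0^1\frac{\sin(h\xi_j)}{h^{4/3}}\,dh=\kappa\,\operatorname{sgn}(\xi_j)\,|\xi_j|^{1/3}I(|\xi_j|),
$$

where

$$
I(r)=\int_0^r\frac{\sin t}{t^{4/3}}\,dt=\frac{1-\cos r}{r^{4/3}}+\frac43\int_0^r\frac{1-\cos t}{t^{7/3}}\,dt .
$$

The last expression shows that $I$ is nonnegative, bounded, and bounded away from $0$ on $[d^{-1/2},\infty)$. Some coordinate of $\xi$ satisfies $|\xi_j|\ge d^{-1/2}|\xi|$. We can therefore fix $\kappa=\kappa(d)$ so large that $p=\xi$ and $b=g(\xi)$ satisfy (2), with $A=A(d)$.

Put

$$
T_j=D_{v_j}+G_j,\qquad Q=1-\Delta_v+\sum_jT_j^2 .
$$

The symbol of $Q$ is $\mu=1+|\eta|^2+|\eta+g(\xi)|^2\asymp1+|\eta|^2+|\xi|^{2/3}$. We pair $Qu$ with $L_Eu$, where

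$$
L_E=v\cdot\nabla_x-\Delta_v-E\cdot\nabla_v .
$$

*The force-free part.* The Fourier transform turns $v\cdot\nabla_x-\Delta_v$ into $-\xi\cdot\nabla_\eta+|\eta|^2$. Integrating by parts in $\eta$ and applying the Lemma, we get

$$
\operatorname{Re}\big((v\cdot\nabla_x-\Delta_v)u,Qu\big)=\int\Big(\mu|\eta|^2+\xi\cdot(2\eta+g)\Big)|\hat u|^2\,d\xi\,d\eta\ \ge\ c\|Qu\|^2-C\|u\|^2 . \tag{6}
$$

*The electric part.* The operator $E\cdot\nabla_v$ is skew-symmetric and commutes with $\nabla_v$, and $T_j$ is symmetric. Only the commutator with $G_j$ therefore contributes:

$$
\begin{aligned}
\operatorname{Re}(E\cdot\nabla_vu,Qu)&=\sum_j\operatorname{Re}\big([T_j,E\cdot\nabla_v]u,\,T_ju\big)\\
&=-\sum_{j,k}\operatorname{Re}\big([G_j,E_k]u,\,\partial_{v_k}T_ju\big).
\end{aligned} \tag{7}
$$

Here $\|\partial_{v_k}T_ju\|\le\|Qu\|$, because $|\eta|\,|\eta+g|\le\mu$. The commutator is

$$
[G_j,E_k]u(x,v)=\frac{\kappa}{2i}\int_{-1}^1\frac{E_k(x+he_j)-E_k(x)}{h}\;u(x+he_j,v)\,\frac{dh}{|h|^{1/3}} . \tag{8}
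$$

Let $\ell(x)$ be the Lipschitz constant of $E$ on the unit ball centred at $x$. The difference quotient in (8) is at most $\ell(x+he_j)$ in absolute value. Since $|h|^{-1/3}$ is integrable on $[-1,1]$, Minkowski's inequality gives $\|[G_j,E_k]u\|\lesssim\|\ell u\|$.

Subtracting (7) from (6), we find

$$
\|Qu\|^2\lesssim\big(\|L_Eu\|+\|\ell u\|\big)\|Qu\|+\|u\|^2 .
$$

As $\|u\|\le\|Qu\|$, this yields

$$
\boxed{\ \|Qu\|\lesssim\|L_Eu\|+\|\ell u\|+\|u\| .\ } \tag{9}
$$

### 2.4. Conclusion

Assume now that $|M|\le C_0$ and $|\nabla E|\le C_0w^2$, and put $N=\|Pu\|+\|u\|$. Estimate (5) and the identity $L_Eu=Pu+Mv\cdot\nabla_vu-\frac14|v|^2u$ give

$$
\|mu\|+\|m^{1/2}\nabla_vu\|+\|L_Eu\|\lesssim N . \tag{10}
$$

By (4), $w$ is globally Lipschitz. Since $w\ge1$, it follows that $w(y)\lesssim w(x)$ for $|x-y|\le1$. Hence $\ell\lesssim w^2\lesssim m$, and (9) and (10) give $\|Qu\|\lesssim N$.

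These bounds control every term of (1):

- $\|mu\|$ controls $\langle E\rangle^{2/3}u$ and the terms with $\beta=0$.
- $\|m^{1/2}\nabla_vu\|$ controls the terms with $|\beta|=1$.
- $\|Qu\|$ controls $|D_x|^{2/3}u$ and the terms with $|\beta|=2$.

Finally, $Xu=Pu+\Delta_vu-\frac14|v|^2u$. This proves Theorem 1. ∎

## 3. Complements

### 3.1. Proof of Theorem 2

Since $3s-2<2$, for every $\varepsilon>0$ we have $1+|M|+w^{-2}|\nabla E|\le\varepsilon m+C_\varepsilon$. After absorbing $\varepsilon\|mu\|$, estimate (5) again gives (10). It remains to prove $[u]\lesssim N$, where

$$
[u]^2=\|\Delta_vu\|^2+\||D_x|^{2/3}u\|^2 .
$$

*Scaling.* If $\lambda\ge1$ and $F$ is a Lipschitz field with $|\nabla F|\lesssim\lambda^4$, then

$$
[u]\lesssim\|L_Fu\|+\lambda^2\|u\| . \tag{11}
$$

To see this, write $u(x,v)=U(\lambda^3x,\lambda v)$. Apply (9) to $U$ and the field $\lambda^{-1}F(\lambda^{-3}\,\cdot)$, whose Lipschitz constant is $\lesssim1$. Estimate (11) also holds for $\phi(x)u$ with $\phi$ locally Lipschitz, as one sees by mollifying $\phi$.

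*Splitting according to the size of $E$.* Put $t=\log w\ge0$. Since $|\nabla E|\lesssim w^4$, (4) gives $|\nabla t|\lesssim w$. For integers $k\ge0$ let

$$
\phi_k=(1-|t-k|)_+,\qquad F_k=\min\{1,(k+2-t)_+\}\,E .
$$

Then $\sum_k\phi_k=1$, and at most two terms are nonzero at each point. Also $F_k=E$ wherever $\phi_k\ne0$, and $|\nabla F_k|\lesssim e^{4k}$ almost everywhere on $\mathbb R^d$. We have

$$
L_{F_k}(\phi_ku)=\phi_kL_Eu+(v\cdot\nabla\phi_k)u .
$$

Apply (11) with $\lambda=e^k$, which is $\asymp w$ where $\phi_k\neq0$. Squaring and summing gives

$$
\sum_k[\phi_ku]^2\lesssim\|L_Eu\|^2+\|w|v|u\|^2+\|w^2u\|^2\lesssim N^2 .
$$

Finally, $[u]^2\le4\sum_k[\phi_ku]^2$. For $\Delta_v$ this follows from Cauchy–Schwarz at each point. For $|D_x|^{2/3}$ use the identity

$$
\||D_x|^{2/3}u\|^2=c_d\iiint\frac{|u(x,v)-u(y,v)|^2}{|x-y|^{d+4/3}}\,dx\,dy\,dv ,
$$

which follows from Plancherel's theorem. At most four indices $k$ contribute for each pair $(x,y)$, so Cauchy–Schwarz applies again. ∎

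### 3.2. The unbounded magnetic fields of Li and Zeng

*Estimate (1) also holds if $|\nabla E|\lesssim w^2$, $M$ is locally Lipschitz, $|\nabla M|\lesssim w$, and $|M|\lesssim\langle E\rangle^\delta$ with $\delta<2/3$.*

*Proof.* Since $|M|\le\varepsilon m+C_\varepsilon$, estimate (5) gives $\|mu\|+\|m^{1/2}\nabla_vu\|\lesssim N$.

In §2.3 replace $E$ by $F=E+Mv$, and note that $F\cdot\nabla_vu=\nabla_v\cdot(Fu)$. For $T=D_{v_j}$ or $T=T_j$, the computation in (7) reads

$$
\operatorname{Re}(F\cdot\nabla_vu,T^2u)=-\sum_k\operatorname{Re}\big([T,F_k]u,\,\partial_{v_k}Tu\big).
$$

We have $[D_{v_j},F_k]=-iM_{kj}$ and $|M|\lesssim m$. The Lipschitz constant of $F(\cdot,v)$ on the unit ball centred at $x$ is $\lesssim w^2+w|v|\lesssim m$. So (8) gives $\|[T,F_k]u\|\lesssim\|mu\|$.

Since $L_Fu=Pu-\frac14|v|^2u$, estimate (6) yields $\|Qu\|\lesssim N$. We conclude as in §2.4. ∎

### 3.3. The domain

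For completeness we also prove the maximal accretivity theorem [HK, Theorem 1.1], which turns (1) into a description of the domain. The argument combines Friedrichs mollifiers with the cutoff argument of [HN, Proposition 5.5].

**Proposition.** *If $E$ and $M$ are merely locally bounded and measurable, the closure of $K|_{C_c^\infty}$ is maximally accretive. Its domain is $\{u\in L^2:Ku\in L^2\}$.*

Here $(E+Mv)\cdot\nabla_vu$ means the distribution $\nabla_v\cdot((E+Mv)u)$.

*Proof.* The operator $K$ is accretive because $-\Delta_v+\frac14|v|^2\ge d/2$. It suffices to show, for each sign, that a solution $u\in L^2$ of

$$
(\pm X-\Delta_v+\tfrac14|v|^2+1)u=0
$$

vanishes. Indeed, the minus sign shows that $(P+1)C_c^\infty$ is dense, so the closure of $P+1$ is onto. The plus sign shows that its maximal extension is injective, so the two coincide.

Let $\chi\in C_c^\infty$ be real and put $U=\chi u$. The equation gives

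$$
f:=(\pm v\cdot\nabla_x-\Delta_v+1)U\in L^2_xH^{-1}_v .
$$

Let $\rho_\varepsilon$ be a mollifier of width $\varepsilon$ in $x$ and $\varepsilon^2$ in $v$. The commutator $[v\cdot\nabla_x,\rho_\varepsilon*]$ is convolution with $v\cdot\nabla_x\rho_\varepsilon$, whose $L^1$ norm is $O(\varepsilon)$. Hence

$$
\|\rho_\varepsilon*U\|_{L^2_xH^1_v}^2=\operatorname{Re}(\rho_\varepsilon*f,\rho_\varepsilon*U)+O(\varepsilon).
$$

It follows that $U\in L^2_xH^1_v$ and $\|U\|^2_{L^2_xH^1_v}=\operatorname{Re}(f,U)$. Inserting $f$ and integrating by parts in $v$ gives

$$
\|\nabla_v(\chi u)\|^2+\int\big(1+\tfrac14|v|^2\big)\chi^2|u|^2=\int\big(|\nabla_v\chi|^2\pm\chi X\chi\big)|u|^2 .
$$

Take $\chi=\theta(x/R)\theta(v/S)$ with $R,S\ge1$, where $\theta\in C_c^\infty(\mathbb R^d)$ is radial and equals $1$ near $0$. Then $Mv\cdot\nabla_v\chi=0$, and $|\chi\,v\cdot\nabla_x\chi|\le\frac14|v|^2\chi^2+|\nabla_x\chi|^2$. Therefore

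$$
\|\chi u\|^2\le\big(CR^{-2}+C_RS^{-1}\big)\|u\|^2 .
$$

Letting $S\to\infty$ and then $R\to\infty$ gives $u=0$. ∎

Under the hypotheses of Theorem 1 or Theorem 2, estimate (1) thus extends to the whole domain of the closure of $K$. This domain consists exactly of those $u$ for which $Xu$, $\langle E\rangle^{2/3}u$ and all $v^\alpha\partial_v^\beta u$ with $|\alpha|+|\beta|\le2$ lie in $L^2$. This is the characterization given in [HK, Corollary 1.3].
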